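# How Much Classical Memory Is a Quantum Walk Worth?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahbeigi, Akhtarshenas, and Rezakhani measured the quantumness of a quantum walk by its relative entropy to the nearest memoryless random walk, a quantity that grows linearly in time. We minimize instead over all homogeneous classical walks whose coin has $d$ internal states. Two states already keep the measure bounded. More memory lowers it to an explicit constant $Q_\infty>0$, set by the visibility of the interference fringes. For a classical walk that must follow the quantum walk on average over the times $t\le\tau$, we find where this plateau ends. The measure tends to $Q_\infty$ if $1\ll d\ll\tau^{3/4}$ and to zero if $d\gg\tau^{3/4}$. One qubit coin is therefore worth $\Theta(\tau^{3/4})$ classical states. At a single time the same plateau holds for $1\ll d\ll\tau^{1/12}$, and the measure vanishes for $d\gg\tau^{3/5}$.

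*Introduction.—* A coined quantum walk (QW) on the line spreads ballistically, and its position distribution carries interference fringes [1]. To quantify its departure from classical behavior, Shahbeigi, Akhtarshenas, and Rezakhani [2] introduced $Q(\tau)$, the least relative entropy between the QW distribution at time $\tau$ and a binomial distribution. They identified the minimizer, found linear growth in $\tau$, and showed that the density-matrix version of the measure exceeds $Q$ by the walker's coherence. Later measures compare a QW with one fixed classical walk [3] or test multi-time statistics [4].

A binomial walk has no memory, whereas a QW has a coin. Apers, Sarlette, and Ticozzi [5] argued that the classical competitor should have a coin too, and showed that it can then mix as fast as a QW. Two-state classical coins are compared with QWs in Ref. [6]. If its transition probabilities may depend on site and time, a classical walk reproduces a QW exactly [5,7,8]. Storing the site and the time in the coin then gives a homogeneous walk with $O(\tau^2)$ states. We know of no better upper bound, and of no lower bound that grows with $\tau$. Quantum memory advantages have been proved for other tasks, such as timekeeping and the generation of stochastic processes [9].

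In this paper we extend the measure of Ref. [2] to classical walks with arbitrary finite memory. We compute the part of it that survives a moderate amount of memory, and we prove matching upper and lower bounds on the memory that removes this part.

*Quantum and classical walks.—* A step of the QW applies a unitary $U$ to the coin and then moves the walker by $\pm1$ according to the coin state $|\pm\rangle$. We assume that no entry of $U$ vanishes. Diagonal phases can be absorbed into the momentum and the initial state, so we take $U=a+ib\sigma_y$ with $a,b>0$. The walker starts at the origin, and the coin starts in a pure state $|\mathbf r\rangle$ with Bloch vector $\mathbf r$.

Let $P_t(x)$ be the position distribution, $v=x/t$, and $\mathrm e(y)=e^{2\pi iy}$. On sites with $x+t$ even, uniformly for $v$ in compact subsets of $(-a,a)$,

$$P_t(x)=\frac2t f(v)\,\rho_v\big(t\phi(v)\big)+O(t^{-2}),\qquad \rho_v(\psi)=1+\mathrm{Re}\,[\mathcal V(v)\,\mathrm e(\psi)].\tag{1}$$

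This form is due to Sunada and Tate [10]. The functions $\phi$ and $\mathcal V$ are smooth, $\phi''\neq0$, and $f$ is Konno's probability density [11]. With $\lambda=r_z+br_x/a$, the density and the fringe visibility $V=|\mathcal V|$ are

$$f(v)=\frac{b(1+\lambda v)}{\pi(1-v^2)\sqrt{a^2-v^2}},\qquad V(v)=\frac{|v|}{a}\sqrt{1-\frac{r_y^2(1-v^2/a^2)}{(1+\lambda v)^2}}.\tag{2}$$

A *classical walk with $d$ states* also starts at the origin, with any initial distribution of its coin. From coin state $s$ it moves by $\pm1$ and enters state $s'$ with probability $p_\pm(s,s')$. As for the QW, this rule depends on neither site nor time. We write $R_t$ for the position distribution.

*Quantumness against classical memory.—* With $D$ the relative entropy in natural units, define

$$Q_d(\tau)=\inf D(P_\tau\|R_\tau),\qquad \bar Q_d(\tau)=\inf\frac1\tau\sum_{t=1}^{\tau}D(P_t\|R_t).\tag{3}$$

Both infima run over all classical walks with $d$ states, whose parameters may depend on $\tau$. The measure of Ref. [2] is $Q_1$. In $\bar Q_d$, one classical process has to account for the whole evolution.

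A single classical bit removes the linear growth: $Q_2$ and $\bar Q_2$ are bounded (Sec. IV A). What remains is governed by

$$Q_\infty=\int_{-a}^{a}f(v)\left[1-\sqrt{1-V^2}+\ln\frac{1+\sqrt{1-V^2}}{2}\right]dv.\tag{4}$$

The bracket equals $\int_0^1\rho_v\ln\rho_v\,d\psi$. Since $V$ vanishes at no more than two points, $Q_\infty>0$ for every QW considered here.

**Theorem 1.** *Let $d=d(\tau)$ and $\tau\to\infty$.*

*(i) If $d=o(\tau^{3/4})$, then $\liminf\bar Q_d(\tau)\ge Q_\infty$. If in addition $d\to\infty$, then $\bar Q_d(\tau)\to Q_\infty$.*

*(ii) If $d/\tau^{3/4}\to\infty$, then $\bar Q_d(\tau)\to0$.*

For a proof see Secs. III and IV of the Supplemental Materials. It follows that for every $0<q<Q_\infty$, the least $d$ with $\bar Q_d(\tau)\le q$ is $\Theta(\tau^{3/4})$.

The exponent can be understood heuristically. The fringes resemble a plane wave only inside space-time tubes of width $\sqrt\tau$, so the coin needs about $\sqrt\tau$ separate parts. Each part runs through $\tau/\ell$ loops of length $\ell$. Unbiased errors of size $\sqrt\ell$ in position and $\sqrt{\ell/\tau}$ in phase are tolerable in each loop. About $\ell^2/\sqrt\tau$ lattice displacements meet these tolerances, so each part needs $\ell\gtrsim\tau^{1/4}$ states.

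The same plateau appears when the classical walk is retuned for each single time, as in Ref. [2].

**Theorem 2.** *The statements of Theorem 1 hold for $Q_d(\tau)$, with $\tau^{3/4}$ replaced by $\tau^{1/12}$ in (i) and by $\tau^{3/5}$ in (ii).*

For a proof see Sec. V. Since $3/5<3/4$, imitating one snapshot is strictly cheaper than imitating the evolution.

*Total quantumness.—* Define $\mathcal Q_d(\tau)$ in the same way, using the quantum relative entropy between the walkers' density matrices. The classical density matrices are diagonal, so the decomposition of Ref. [2] carries over:

$$\mathcal Q_d(\tau)=Q_d(\tau)+\mathcal C(\tau).$$

Here $\mathcal C$ is the relative entropy of coherence. The walker's state has rank at most two, and by Eq. (S2) the Shannon entropy of $P_\tau$ is $\ln\tau+O(1)$. Hence $\mathcal Q_d(\tau)=\ln\tau+O(1)$ uniformly in $d\ge2$.

*An application.—* Suppose that we only ask for time-averaged total variation distance at most $\varepsilon$. By Sec. IV A, two extra states convert this into relative entropy $O(\varepsilon^{1/4})$. Theorem 1 and the construction of Sec. IV D therefore show that, for every sufficiently small fixed $\varepsilon>0$, this task also costs $\Theta(\tau^{3/4})$ states.

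The extended measure also explains an example of Ref. [2], where $Q>0$ for a non-Hadamard coin that is fully dephased at every step. That walk is exactly the two-state classical walk with transition probabilities $|U_{ij}|^2$, as observed in Ref. [5]. So $Q_2=\mathcal Q_2=0$, and the residual value of $Q$ reflects classical persistence.

*Summary and discussion.—* The linear growth of $Q(\tau)$ is due to ballistic spreading, which classical memory reproduces cheaply. The fringes contribute only the constant (4), but reproducing any fixed fraction of it over a time $\tau$ takes $\frac34\log_2\tau+O(1)$ bits of memory.

We count coin states only, and allow arbitrary real transition probabilities. We have not determined the crossover at $d\asymp\tau^{3/4}$. The exact single-time threshold, which lies between $\tau^{1/12}$ and $\tau^{3/5}$, also remains open.

---

# Supplemental Materials

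A space-time point is written $z=(n,m)$, where $n$ and $m$ count right and left steps. Put

$$t(z)=n+m,\quad x(z)=n-m,\quad v(z)=x/t,\quad u_v(z)=x(z)-v\,t(z),\quad \Phi(z)=t\,\phi(v(z)).$$

We write $P(z)=P_t(x)$ and $R(z)=R_t(x)$, and $\|y\|$ for the distance from a real number $y$ to the integers. The letter $I$ denotes a compact subinterval of $(-a,a)$. Constants $C$ may depend on the QW, on $I$, and on the cutoff $\chi$ below, but never on $\tau$ or on the classical walk. Throughout, $\tau$ is large.

## I. The walker's distribution [Eqs. (1) and (2)]

In momentum space one step is $e^{ik\sigma_z}U=\cos\omega+i\sin\omega\;\mathbf n\cdot\boldsymbol\sigma$, where

$$\cos\omega=a\cos k,\qquad \mathbf n=(b\sin k,\;b\cos k,\;a\sin k)/\sin\omega,\qquad 0<\omega<\pi.$$

Let $\Pi(k)=(1+\mathbf n\cdot\boldsymbol\sigma)/2$. The shift $k\to k+\pi$ exchanges the two bands, so the amplitude at $z$ is

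$$\Psi(z)=\frac1\pi\int_{-\pi}^{\pi}e^{i(t\omega-kx)}\,\Pi(k)|\mathbf r\rangle\,dk.\tag{S1}$$

For $|v|<a$ there are two stationary points, $k_1\in(-\pi/2,\pi/2)$ and $k_2=\pi-k_1$. At these points

$$\omega''=\pm(1-v^2)\sqrt{a^2-v^2}/b,\qquad \mathbf n=\big(bv/a,\;\pm\sqrt{1-v^2/a^2},\;v\big).$$

With $\Pi_j=\Pi(k_j)$, stationary phase gives Eq. (1), where

$$\phi(v)=\frac{\omega(k_1)-vk_1}{\pi},\qquad \rho_v(\psi)=\langle\Xi_v(\psi)|\Xi_v(\psi)\rangle,\qquad |\Xi_v(\psi)\rangle=\frac{i\,\mathrm e(\psi)\Pi_1+\Pi_2}{\sqrt{1+\lambda v}}\,|\mathbf r\rangle.$$

Equation (2) follows from $\langle\mathbf r|\Pi_j|\mathbf r\rangle=(1+\mathbf r\cdot\mathbf n(k_j))/2$ and $\mathrm{Tr}\,\Pi_1\Pi_2=v^2/a^2$.

We have $\phi'=-k_1/\pi$ and $\phi''\ne0$. By van der Corput's second-derivative test, $\Phi(z)$ is therefore equidistributed modulo one, as $t\to\infty$, on every subinterval of velocities in $I$.

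We also need the bound

$$\sum_xP_t(x)^{3/2}\le Ct^{-1/2}.\tag{S2}$$

Split (S1) into the regions $2^{-j-1}<|\cos k|\le2^{-j}$, on which $|\omega''|\ge2^{-j}/C$. The $j$th piece has $\ell^2$ norm $O(2^{-j/2})$ by Parseval's identity, and supremum norm $O(2^{j/2}t^{-1/2})$ by van der Corput's lemma. Its $\ell^3$ norm is thus $O(2^{-j/6}t^{-1/6})$. Summing over $j$ proves (S2).

## II. A Diophantine estimate

The linear form tangent to $\Phi$ along the ray of velocity $v$ is

$$\xi_v(z)=\phi(v)t(z)+\phi'(v)u_v(z)=\beta_+n+\beta_-m,\qquad \beta_\pm=\frac{\omega(k_1)\mp k_1}{\pi}.$$

It satisfies $\partial_v\xi_v=\phi''(v)u_v$. Hence $\beta_+'\beta_-''-\beta_-'\beta_+''=-2(\phi'')^2\neq0$, so the plane curve $(\beta_+,\beta_-)$ is nondegenerate.

For such a curve, Theorem 1.4 of Bernik, Kleinbock, and Margulis [12], together with compactness of $I$, gives the following. Let $0<\delta\le1$, $T\ge1$, $K>0$, and $\delta KT\le1$. Consider the $v\in I$ for which some nonzero $c\in\mathbb Z^2$ satisfies $\|\xi_v(c)\|<\delta$, $|\partial_v\xi_v(c)|<K$, and $|c_1|,|c_2|<T$. They form a set of measure at most $C\max\{\delta^{1/3},(\delta KT)^{1/9}\}$.

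Put $H=\tau^{1/4}$. Let $\mathcal D(\eta,A)$ be the set of $v\in I$ for which some nonzero $c\in\mathbb Z^2$ has

$$|t(c)|\le\eta H,\qquad |u_v(c)|\le AH^{1/2},\qquad \|\xi_v(c)\|\le AH^{-3/2}.$$

For fixed $\eta$ and $A$ we obtain

$$|\mathcal D(\eta,A)|\le C(\eta A^2)^{1/9}.\tag{S3}$$

The formula for $\partial_v\xi_v$ also shows that, for $A\ge1$, points of $I$ within $A\tau^{-1/2}$ of $\mathcal D(\eta,1)$ lie in $\mathcal D(\eta,CA)$.

## III. Proof of Theorem 1: the lower bound

### A. A fringe witness

For every function $F>-1$, the inequality $\ln y\le y-1$ gives

$$D(P_t\|R_t)\ge\sum_xP\ln(1+F)-\sum_xRF.\tag{S4}$$

Fix a smooth cutoff $0\le\chi\le1$ with compact support in $\{0<t<1,\ |v|<a\}$. Let $I$ contain the velocities of a neighborhood of this support. Put

$$g(z)=\chi(z/\tau)\,\mathcal V(v(z))\,\mathrm e(\Phi(z)).$$

For a set $B\subset\mathbb Z^2$, let $g_B$ equal $\mathrm{Re}\,g$ outside $B$ and $\min(\mathrm{Re}\,g,0)$ on $B$. We use $F=g_B$ in (S4).

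We have $\sup|g|<1$, and $P\le C/\tau$ on the support of $g$. Thus

$$\frac1\tau\sum_zP\ln(1+g_B)\ge\frac1\tau\sum_zP\ln(1+\mathrm{Re}\,g)-\frac{C|B|}{\tau^2}.$$

By (1) and equidistribution, the first term on the right tends to $Q_\infty$ when $\tau\to\infty$ and then $\chi\uparrow1$. So it suffices to prove the following.

**Claim.** *Let $d=o(\tau^{3/4})$ and fix a small $\delta>0$. For large $\tau$, every $d$-state walk admits a set $B$ with $|B|\le\delta\tau^2$ and $\sum_zR\,g_B\le C\delta\tau$.*

Stop the classical walk at an independent time $T$ with $\Pr(T=t)=\tau^{-1}(1-1/\tau)^t$. Let $Z$ be its final point, and let $N_s$ count the visits of the coin to $s$ at times $0,\dots,T$. Then $\sum_s\mathbb EN_s=\tau$ and

$$\sum_zR\,g_B=\sum_s\mathbb E[N_s\,\tilde g_B(Z)],\qquad \tilde g=\frac{\tau(1-1/\tau)^{-t}}{t+1}\,g.\tag{S5}$$

The function $\tilde g$ is again $\mathrm e(\Phi)$ times a uniformly smooth function of $z/\tau$.

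Below we choose a large constant $K=K(\delta)$ and then a small $\eta\le\delta/K$. Put $h=\lfloor\eta H\rfloor$. Call a state *fast* if the unstopped coin returns to it within $h$ steps with probability at least $1/2$, and *slow* otherwise. We bound the two parts of (S5) separately.

### B. Slow states

Let $\nu_s(c)$ be the probability that the stopped walk, started in $s$, makes a first return to $s$ with displacement $c$. Its total mass satisfies $|\nu_s|<1$. Put $J_s=1/(1-|\nu_s|)$ and define the averaging operator

$$(\mathcal K_sF)(z)=J_s^{-1}\sum_{j\ge0}\sum_c\nu_s^{*j}(c)\,F(z+c).$$

The Markov property gives, for bounded real $F$,

$$\mathbb E[N_s;\,N_s>J_s/\delta]\le2\delta\,\mathbb EN_s,\qquad \mathbb E[N_sF(Z)]\le\mathbb E[N_s]\,\sup\mathcal K_sF.\tag{S6}$$

The first bound holds because $N_s$, if nonzero, is geometric with mean $J_s$. For the second, restart the walk at each visit to $s$. The displacement from that visit to the last one has the law defining $\mathcal K_s$, and it is independent of the earlier and later parts of the path.

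**Lemma 1.** *For slow $s$, $\;J_s\|\mathcal K_s\tilde g\|_{\ell^2}^2\le C\tau^2(1+\sqrt\tau/h)$.*

*Proof.* By a partition of unity, it suffices to treat a piece $\gamma$ of $\tilde g$ on whose support $\phi'(v)$ varies by at most $1/4$. We first show that, for $c\in\mathbb N^2$,

$$\Big|\sum_z\gamma(z+c)\overline{\gamma(z)}\Big|\le C\tau^2(1+t(c))^{-1/2}.\tag{S7}$$

We may assume $1\le\ell=t(c)\le\tau$. Fix $t(z)$, and regard $\Theta=\Phi(z+c)-\Phi(z)$ as a function of $n$. Then

$$\Theta'=2[\phi'(v(z+c))-\phi'(v(z))],\qquad v(z+c)-v(z)=\frac{\ell\,[v(c)-v(z)]}{t(z)+\ell}.$$

With $y=|v(z)-v(c)|$, this gives $\ell y/(C\tau)\le|\Theta'|\le1/2$ and $|\Theta''|\le C\ell/\tau^2$.

There are $O(\tau\ell^{-1/2})$ terms with $y\le\ell^{-1/2}$. Summation by parts bounds the sum of the others by

$$C\sup|\Theta'|^{-1}+C\int|\Theta''|\,|\Theta'|^{-2}\,dn\le C\tau\ell^{-1/2}.$$

Summing over $t(z)$ proves (S7).

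The operator $\mathcal K_s$ has Fourier multiplier $\hat{\mathcal K}=(1-|\nu_s|)/(1-\hat\nu_s)$. Since $\mathrm{Re}(1/\hat{\mathcal K})\ge1$, we have $|\hat{\mathcal K}|^2\le\mathrm{Re}\,\hat{\mathcal K}$. Hence $\|\mathcal K_s\gamma\|_{\ell^2}^2\le\mathrm{Re}\langle\gamma,\mathcal K_s\gamma\rangle$, and (S7) gives

$$J_s\|\mathcal K_s\gamma\|_{\ell^2}^2\le C\tau^2\sum_{t\ge0}(1-1/\tau)^t(1+t)^{-1/2}\,\Pr\nolimits_s(\text{coin is in }s\text{ at time }t).$$

A slow state is visited at most twice on average in any $h$ consecutive times. The sum is therefore $O(1+\sqrt\tau/h)$. ∎

Let $B_s=\{z:|\mathcal K_s\tilde g(z)|>\delta\}$. A maximum principle shows that $\mathcal K_s\tilde g_{B_s}\le\delta$ everywhere. Indeed, the bounded function $G=\mathcal K_s\tilde g_{B_s}$ satisfies

$$G(z)=J_s^{-1}\tilde g_{B_s}(z)+\sum_c\nu_s(c)G(z+c).$$

Outside $B_s$ we have $G\le\mathrm{Re}\,\mathcal K_s\tilde g\le\delta$. On $B_s$ we have $G\le|\nu_s|\sup G$. Together these force $\sup G\le\delta$.

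Now put

$$B'=\Big\{z:\sum_{s\ \mathrm{slow}}J_s1_{B_s}(z)>\delta^2\tau\Big\}.$$

Chebyshev's inequality and Lemma 1 give

$$|B'|\le C\delta^{-4}\,\tau\,d\,(1+\sqrt\tau/h)=o(\tau^2).$$

This is the only place where the bound on $d$ is used.

For any $B\supset B'$ we have $\tilde g_B\le\tilde g_{B_s}+C1_{B_s\setminus B}$. By (S6),

$$\sum_{s\ \mathrm{slow}}\mathbb E[N_s\tilde g_B(Z)]\le\delta\tau+2C\delta\tau+\frac C\delta\,\mathbb E\sum_{s\ \mathrm{slow}}J_s1_{B_s\setminus B}(Z)\le C'\delta\tau.$$

### C. Fast states

Cut the stopped path into consecutive pieces by the following rules.

- A piece that starts in a slow state is a single step.
- If a piece starts in a fast state $s$ and the path returns to $s$ within $h$ steps, the piece is the loop up to the first return. We *mark* it with probability $1/2$.
- Any other piece that starts in a fast state consists of the next $h$ steps.
- The last piece is the possibly empty remainder when the path ends.

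Deleting the marked loops leaves the *skeleton*. Call the beginning of a skeleton piece a *slot* if the coin is fast there.

Any sequence of first-return loops of length at most $h$ can be reinserted at a slot, and the probabilities multiply. Given the skeleton, the slots are therefore independent. The displacement at slot $i$, with coin state $s$, has law $(1-|\mu_i|)\sum_j\mu_i^{*j}$, where $\mu_i$ is half the restriction of $\nu_s$ to $t(c)\le h$. In particular $1/5\le|\mu_i|\le1/2$, so a slot holds at most one marked loop on average.

Let $N_{\rm f}=\sum_{s\ \rm fast}N_s$ and $j_0=\lceil KH^3\rceil$. Every visit to a fast state lies in a piece that starts in a fast state, and a piece contains at most $h$ visits. So skeletons with fewer than $j_0$ slots contribute at most $Chj_0\le C'\delta\tau$ to $\mathbb E[N_{\rm f}\tilde g_B(Z)]$.

For the other skeletons, condition also on all marked loops after the first $j_0$ slots. The loops in the first $j_0$ slots contribute at most $hj_0$ to the conditional mean of $N_{\rm f}$. The rest of $N_{\rm f}$ is now fixed, and its overall mean is at most $\tau$. It thus suffices to prove, under this conditioning, that

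$$\mathbb E\,\tilde g_B(Z)\le C\delta.\tag{S8}$$

Write $Z=\bar z+Y$ with $\mathbb EY=0$, and put $\Lambda=\sum_{i\le j_0}\mu_i$. The characteristic function at slot $i$ is $(1-|\mu_i|)/(1-\hat\mu_i)$. Hence every real linear form $l$ satisfies

$$|\mathbb E\,\mathrm e(l(Y))|\le\exp\Big(-4\int\|l(c)\|^2d\Lambda\Big),\qquad \mathbb E\,l(Y)^2\le C\int l(c)^2d\Lambda.\tag{S9}$$

In particular $\mathbb E|Y|^2\le Cj_0h^2\le C'\tau^{5/4}$, so $|Y|\le\tau^{0.65}$ with probability $1-o(1)$.

We may therefore assume that $\bar z/\tau$ lies near the support of $\chi$, since otherwise $\tilde g(Z)=0$ with probability $1-o(1)$. Put

$$v=v(\bar z),\qquad X=\frac{u_v(Y)}{\sqrt\tau},\qquad \sigma^2=\frac1\tau\int u_v^2\,d\Lambda=O(\tau^{1/4}).$$

Taylor's formula has remainder $O(|Y|^3/\tau^2)=o(1)$ on the event above. It gives

$$|\mathbb E\,\tilde g(Z)|\le C\,\big|\mathbb E\,\mathrm e(\xi_v(Y)+\kappa X^2)\big|+o(1),$$

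where $\kappa=\tau\phi''(v)/(2t(\bar z))$ obeys $1/C\le|\kappa|\le C$.

Insert the factor $e^{-\pi X^2/W^2}$ with $W=(1+\sigma)/\delta$. By (S9) this costs at most $C\delta^2$. The Fourier transform of $e^{-\pi X^2/W^2}\mathrm e(\kappa X^2)$ is bounded by $Ce^{-y^2/(CW^2)}$, and its tail $|y|>\tau^{1/5}$ is negligible.

Let $\vartheta(c)\in[-\frac12,\frac12]$ represent $\xi_v(c)$ modulo one. For $|y|\le\tau^{1/5}$ and $t(c)\le h$ we have $yu_v(c)/\sqrt\tau=o(1)$. Hence the distance of $\vartheta(c)+yu_v(c)/\sqrt\tau$ to the integers is at least half its modulus. Now (S9) yields

$$|\mathbb E\,\tilde g(Z)|\le C\delta^2+o(1)+C\int e^{-y^2/(CW^2)-q(y)}dy,\qquad q(y)=\int\Big(\vartheta(c)+\frac{y\,u_v(c)}{\sqrt\tau}\Big)^2d\Lambda.$$

There are three cases. In the first two we use $\tilde g_B\le\mathrm{Re}\,\tilde g$.

1. *Suppose $\sigma\ge1/\delta$.* The nonnegative quadratic $q$ has leading coefficient $\sigma^2$, so the integral is at most $\sqrt\pi\,\delta$.

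2. *Suppose $\sigma<1/\delta$ and $v\notin\mathcal D(\eta,1)$.* Every loop then has $\vartheta(c)^2+u_v(c)^2/\tau\ge H^{-3}$. Hence $q(0)+\sigma^2\ge K/5$, and $q(y)\ge K/10-\delta^{-2}(1+y^2)$. Also $q\ge0$ and $W\le2\delta^{-2}$. By dominated convergence, the integral is at most $\delta$ once $K=K(\delta)$ is large.

3. *Suppose $\sigma<1/\delta$ and $v\in\mathcal D(\eta,1)$.* Then $|X|\le\delta^{-2}$ except with probability $C\delta^2$. Let $B''$ consist of the points in the support of $g$ whose velocity is within $C\delta^{-2}\tau^{-1/2}$ of $\mathcal D(\eta,1)$. If $|X|\le\delta^{-2}$, then either $\tilde g(Z)=0$ or $Z\in B''$. So $\mathbb E\,\tilde g_B(Z)\le C\delta^2$ whenever $B\supset B''$.

By Sec. II, $|B''|\le C(\eta\delta^{-4})^{1/9}\tau^2$, which is less than $\delta\tau^2/2$ for small $\eta$. Taking $B=B'\cup B''$ proves (S8) and the Claim. ∎

## IV. Proof of Theorem 1: the upper bounds

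### A. Reduction to lower bounds on $R$

Let $\langle\cdot\rangle$ denote the average with weight $P(z)/\tau$ over $1\le t\le\tau$. For Theorem 2, use instead the weight $P(z)$ on $t=\tau$. In both cases (S2) gives $\langle(\tau P)^{1/2}\rangle\le C$.

Consider the two-state walk that moves right, reverses with probability $1/\tau$ at each step, and then moves left forever. Its distribution satisfies $R^0(z)\ge1/(4\tau)$ for $t\le\tau$. Hence $Q_2$ and $\bar Q_2$ are at most $\langle\ln(4\tau P)\rangle\le C$.

Suppose next that a walk satisfies $R\ge(1-\delta)\tilde P$ on a set $\mathcal A$ with $\langle1_{\mathcal A}\rangle\ge1-\delta$, for some function $\tilde P$. The mixture $R'=(1-\delta)R+\delta R^0$ needs two more states. Outside $\mathcal A$ we have $P/R'\le4\tau P/\delta$, so the Cauchy–Schwarz inequality gives

$$\langle\ln(P/R')\rangle\le\langle1_{\mathcal A}\ln(P/\tilde P)\rangle+C\sqrt\delta.\tag{S10}$$

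If the mean total variation distance is at most $\delta^2$, we may take $\tilde P=P$ and $\mathcal A=\{R\ge(1-\delta)P\}$. The right side of (S10) is then $C\sqrt\delta$.

### B. A flux formula

Take an irreducible coin with stationary law $\mu$. Let $\zeta(s)$ be the stationary probability of a left step into $s$. Suppose that, after an initial run of right steps, the walker enters this coin at the point $(n,1)$ in state $s$ with probability $\zeta(s)F(n,s)$. Put $F=0$ for $n<0$. For $m\ge1$, the probability of being at $z$ in state $s$ is then

$$\mu(s)\,\mathbb E\,F(n^*,s^*).\tag{S11}$$

Here the stationary process is run backward from $(z,s)$, and $(n^*,1)$ and $s^*$ are the point and state at which it entered the row $m=1$. Both quantities are the same sum over paths.

### C. Reaching the plateau

Choose $\mathcal A=\{\delta'\tau\le t\le\tau,\ |v|\le a'\}$ with $a'<a$ and $\langle1_{\mathcal A}\rangle\ge1-\delta$. Let $I$ contain $[-a',a']$ in its interior. Divide $I$ into cells of length $\Delta$, with midpoints $v_i$ and $f$-masses $w_i$.

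In its initial state the walker steps right with probability $1-1/(\epsilon\tau)$. With probability $w_i/(\epsilon\tau)$ it steps left into state $i$, where it makes independent steps of mean $v_i$ forever. The remaining probability goes to a spare state.

For state $i$ we have $\zeta=(1-v_i)/2$, and $n^*$ equals $u_{v_i}(z)/(1-v_i)$ up to fluctuations of order $\sqrt\tau$. So (S11) gives, uniformly on $\mathcal A$,

$$\tau R(z)\ge\sum_{i:\;u_{v_i}(z)>\tau^{2/3}}\frac{2w_i}{\epsilon(1-v_i)}\exp\Big(-\frac{t\,[v(z)-v_i]}{\epsilon\tau(1-v_i)}\Big)-o(1).$$

As $\Delta\to0$ and then $\epsilon\to0$, the sum tends uniformly to $2\tau f(v(z))/t$. Hence a number of states independent of $\tau$ achieves $R\ge(1-\delta)\tilde P$ on $\mathcal A$, with $\tilde P=2f/t$.

By (1) and equidistribution, the right side of (S10) is then at most $Q_\infty+C\sqrt\delta+o(1)$. This completes the proof of part (i).

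### D. Reproducing the fringes

We first turn the probability current of the QW, which also underlies Refs. [7,8], into a single path.

**Lemma 2.** *For all but countably many $v\in I$ there are a phase $\psi_0$ and a path $0=z_0,z_1,\dots$ such that $u_v(z_j)=o(j)$ and the phases $\psi_0+\xi_v(z_j)$ have limiting density $\rho_v$ modulo one.*

*Proof.* Put $j_\pm(\psi)=|\langle\pm|U|\Xi_v(\psi)\rangle|^2$. The eigenvalue equations for $\Pi_1$ and $\Pi_2$ give $j_\pm(\psi)=|\langle\pm|\Xi_v(\psi+\beta_\pm)\rangle|^2$. Therefore

$$j_+(\psi)+j_-(\psi)=\rho_v(\psi)=j_+(\psi-\beta_+)+j_-(\psi-\beta_-),\qquad \int_0^1(j_+-j_-)\,d\psi=v.$$

The Markov chain on the circle that jumps by $\beta_\pm$ with probability $j_\pm/\rho_v$ thus has stationary density $\rho_v$ and mean step $v$.

Since $j_+$ has finitely many zeros, an invariant set of the chain is invariant under rotation by $\beta_+$, up to a null set. So the chain is ergodic when $\beta_+$ is irrational. This excludes only countably many $v$, because $\beta_+'\ne0$. Birkhoff's theorem now provides the path. ∎

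**Parameters.** Fix $I$ and a small $\epsilon>0$. Let $\varpi\ge0$ be a smooth function on the circle, with integral one and support in $[-\epsilon,\epsilon]$. Choose $\eta<1$ with $|\mathcal D(\eta,1)|\le\epsilon$, and put $r=3/\eta^2$. Let $L$ be a constant that is large in terms of these choices. Set $M=\lfloor(1-\epsilon)LH\rfloor$ and $W=\epsilon\sqrt\tau$.

Call $v\in I$ *admissible* if three conditions hold.

- (a) $v\notin\mathcal D(\eta,1)$.
- (b) There are a phase $\psi_0$ and a path $z_0,\dots,z_M$ from the origin such that $|u_v(z_M)|<M/L$ and, for all $\psi$,
$$\Big|\frac1M\sum_{j<M}\varpi\big(\psi-\psi_0-\xi_v(z_j)\big)-(\varpi*\rho_v)(\psi)\Big|<\epsilon.$$
- (c) For all $\psi$, the sum of $\varpi(\psi+n\beta_+)$ over the $n$ with $0\le u_v(n,1)\le W$ is less than $(1+\epsilon)W/(1-v)$.

By Lemma 2 and equidistribution of irrational rotations, almost every $v$ satisfies (b) and (c) for all large $\tau$. So the inadmissible velocities have measure at most $2\epsilon$.

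**A coin for one admissible velocity.** Consider the lattice of vectors

$$\Big(t(c)/H,\;\;u_v(c)/H^{1/2},\;\;H^{3/2}[\xi_v(c)-j]\Big),\qquad c\in\mathbb Z^2,\ j\in\mathbb Z.$$

It has covolume $2$. By (a), it has no nonzero vector in $[-\eta,\eta]^3$. Minkowski's second theorem then bounds its covering radius in the supremum norm by $r$.

Choose four lattice vectors, with labels $(c_i,j_i)$, within distance $r$ of the points $(L,\pm2r,\pm2r)$. Their last two coordinates lie in the four open quadrants. Hence there are probabilities $p_i$ with

$$\sum_ip_i\,u_v(c_i)=0,\qquad \sum_ip_i\,[\xi_v(c_i)-j_i]=0.\tag{S12}$$

The coin runs deterministically through states $s_0,\dots,s_M$, making the steps of the path in (b). With probability $p_i$ it then follows a deterministic branch with displacement $c_i-z_M$ back to $s_0$. Such a branch exists for large $L$, because $t(c_i-z_M)\ge\epsilon LH/2$ and $|u_v(c_i-z_M)|\le2H$.

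This coin has $O(LH)$ states and mean velocity $v$. Each $s_j$ has stationary probability at least $1/((1+\epsilon)LH)$.

Give each state $s$ the nominal phase $\vartheta(s)=\psi_0+\xi_v(c)$, where $c$ is the displacement from $s_0$ to $s$. Modulo one, the mismatch $\xi_v(z)-\vartheta(s)$ changes only when a loop is completed, and then by $\xi_v(c_i)-j_i$.

For a weight $w$ to be chosen, inject the walker with

$$F(n,s)=w\,1\{0\le u_v(n,1)\le W\}\;\varpi\big(\xi_v(n,1)-\vartheta(s)\big).$$

Since $\sum_s\zeta(s)=(1-v)/2$, condition (c) bounds the injected probability by $(1+\epsilon)wW/2$.

Now run backward from $(z,s_j)$, where $t(z)\le\tau$. The past loops are independent. At most $CH^3/L$ of them are needed to reach the row $m=1$, since each has at least $LH/C$ left steps.

By (S12), the changes in $u_v$ and in the mismatch are martingales along these loops. Their total variances are $O(r^2\tau/L)$ and $O(r^2/L)$. Incomplete loops change $u_v$ by $O(LH)=o(\sqrt\tau)$.

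For large $L$, Kolmogorov's inequality therefore gives an event of probability at least $1-\epsilon$ on which $u_v$ changes by less than $\epsilon W$ and $\varpi$ of the mismatch changes by less than $\epsilon$. Sum (S11) over $s_0,\dots,s_{M-1}$ and use (b). This coin then contributes at least

$$w\,[\rho_v(\xi_v(z))-C\epsilon]\qquad\text{to }R(z)\text{ whenever }\epsilon W\le u_v(z)\le(1-\epsilon)W.\tag{S13}$$

**Assembling the coins.** Divide $I$ into cells of length $\Delta=\epsilon W/\tau$. In each cell that contains an admissible velocity $v_i$, use the coin for $v_i$ with

$$w=\frac{2f(v_i)\Delta}{(1+3\epsilon)W}.$$

The total injected probability is at most one, and the remainder goes to a spare state. All injections can be made from one shared line of $O(W)$ states that counts the initial right steps. The total number of states is $O(LH/\Delta+W)=O(\tau^{3/4})$.

Let $\epsilon\tau\le t\le\tau$, and let $v(z)\in I$ be at distance at least $W/t$ from the ends of $I$. At least $(1-4\epsilon)W/(t\Delta)$ cells satisfy the condition in (S13) throughout. For each of them,

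$$|\Phi(z)-\xi_{v_i}(z)|\le CW^2/t\le C\epsilon.$$

If every cell were in use, (1) would thus give $R(z)\ge P(z)-C\epsilon/t$. The unused cells have total length at most $2\epsilon$, and each removes at most $C\Delta$ from this lower bound summed over $x$. Hence

$$\sum_x(P_t-R_t)_+\le1-\int_If+C\epsilon.$$

The right side can be made arbitrarily small by choosing $I$ and then $\epsilon$. Part (ii) now follows from (S10). ∎

## V. Proof of Theorem 2

### A. The lower bound

Use (S4) at $t=\tau$ with $g=\chi(v)\mathcal V(v)\mathrm e(\Phi)$, regarded as a function of $n$. As before, it suffices to find a set $B$ of $o(\tau)$ sites with $\sum_nR\,g_B\le o(1)$. Put

$$\Gamma=(\tau/d^{12})^{1/4}\to\infty,\qquad J=\lceil d^2\Gamma\rceil,\qquad M=d^7\Gamma^3.$$

Regard the at most $2d^2$ transitions $e=(s,\pm,s')$ as edges of a graph. Let $\mathbf N$ record the initial state and the number $N_e$ of uses of each edge, and let $N_s$ now be the number of departures from $s$. Whittle's formula [13] gives the probability of a realizable $\mathbf N$ as

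$$\mathsf p(\mathbf N)=p_{\rm init}\;\mathcal T(\mathbf N)\,\prod_ep_e^{N_e}\;\frac{\prod_sN_s!}{\prod_eN_e!}.$$

Here $\mathcal T$ is a sum over the spanning trees of the visited states, directed toward the final state. Each tree has weight $\prod_eN_e/N_{s(e)}$, where $s(e)$ is the tail of $e$.

By averaging, choose a threshold $M'\in[M,2M]$ such that the probability that some $N_e$ lies within $Jd$ of $M'$ is $O(Jd^3/M)=o(1)$. Call an edge *heavy* if $N_e\ge M'$.

Suppose first that the heavy edges do not contain two simple cycles of different velocities. Decompose $\mathbf N$ into simple cycles and one simple path. All but $O(d^3M)$ steps lie on heavy cycles. So $x$ is within $O(d^3M)$ of $\tau$ times one of $O(d^2)$ rational velocities. Put all such sites into $B$. There are $O(d^5M)=o(\tau)$ of them, and $g_B\le0$ there.

Let $\mathcal M^*$ be the set of the remaining $\mathbf N$. Let $\mathcal M\subset\mathcal M^*$ consist of those with no $N_e$ within $Jd$ of $M'$.

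For $\mathbf N\in\mathcal M^*$, choose two heavy simple cycles $\gamma,\gamma'$ of different velocities, by a rule that depends only on the set of heavy edges. If their lengths are $\ell$ and $\ell'$, put $\mathbf w=\ell'1_\gamma-\ell1_{\gamma'}$. This vector has at most $2d$ nonzero entries, each of modulus at most $d$. Adding it to $\mathbf N$ preserves the total time and shifts $n$ by an integer $L$ with $1\le|L|\le d^2$.

Fix $1\le j\le J$. For $\mathbf N\in\mathcal M$, the vectors $\mathbf N\pm j\mathbf w$ are realizable and have the same heavy edges as $\mathbf N$. Both maps $\mathbf N\mapsto\mathbf N\pm j\mathbf w$ are therefore injections of $\mathcal M$ into $\mathcal M^*$.

Compare $\mathsf p(\mathbf N+j\mathbf w)\,\mathsf p(\mathbf N-j\mathbf w)$ with $\mathsf p(\mathbf N)^2$ factor by factor.

- The powers of $p_e$ cancel.
- The factors $N_s!$ can only increase the ratio, by log-convexity.
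- The factors $1/N_e!$ reduce it by a fraction $O(J^2d^3/M)=O(1/\Gamma)$.
- The tree sum changes by a fraction $O(Jd^2/M)=o(1)$.

Hence the geometric mean of $\mathsf p(\mathbf N\pm j\mathbf w)$ is at least $(1-o(1))\mathsf p(\mathbf N)$. Their arithmetic mean, summed over $\mathcal M$, is at most $\mathsf p(\mathcal M^*)=\mathsf p(\mathcal M)+o(1)$. The two means therefore agree with each other and with $\mathsf p$ up to $o(1)$ in $\ell^1(\mathcal M)$. It follows that

$$\sum_{\mathbf N\in\mathcal M}|\mathsf p(\mathbf N+j\mathbf w)-\mathsf p(\mathbf N)|=o(1),$$

uniformly in $j$. Up to $o(1)$, we may thus replace $g_B(n)$ on $\mathcal M$ by $J^{-1}\sum_{j=1}^Jg_B(n+jL)$.

Add to $B$ all sites with $v\in I$ and $\|2L\phi'(v)\|\le2\sqrt\Gamma/J$ for some $1\le L\le d^2$. There are $O(\tau\Gamma^{-1/2}+d^4)=o(\tau)$ such sites.

Since $J^2L^2/\tau\to0$, we have $g(n+jL)=g(n)\,\mathrm e(2jL\phi'(v))+o(1)$. If $\|2L\phi'(v)\|>\sqrt\Gamma/J$, the average of $g$ over $j$ is a geometric sum of size $o(1)$. Otherwise $g_B\le0$ along the whole progression, because $2L\phi'$ varies along it by $O(JL^2/\tau)=o(\sqrt\Gamma/J)$.

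In both cases the average of $g_B$ is at most $o(1)$. This proves the lower bound in (i). The matching upper bound is the construction of Sec. IV C.

### B. The upper bound

Put $H'=\lceil\tau^{1/5}\rceil$. For each reduced fraction $p\in[0,1]$ with denominator $\ell\le H'$, take a deterministic cycle of length $\ell$ with $p\ell$ right steps. These cycles use $O(\tau^{3/5})$ states.

Add a line of $\lceil K\tau^{3/5}\rceil$ states that counts an initial run of right steps. From any state of the line, the walker may enter any cycle by a left step.

Lengthening the initial run by one raises the final value of $n$ by $0$ or $1$. So the cycle $p$ reaches every $n$ between $p\tau+O(H')$ and $p\tau+(1-p)K\tau^{3/5}-O(H')$. The exit probabilities can be chosen to give each reached site at least its probability under $P_\tau$.

Neighboring Farey fractions with denominators $\ell\le\ell'$ are $1/(\ell\ell')$ apart, and $\ell'>H'/2$. In the range $|v|\le a$, the gap between them is therefore covered, up to $O(H')$ sites, unless $\ell\le CH'/K$. The exceptional gaps have total length $O(1/K)$.

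Thus only $O(\tau/K)+o(\tau)$ sites with $|v|\le a$ are missed. By (S2) and Hölder's inequality, the total variation distance is $O(K^{-1/3})+o(1)$. Taking $K$ large and using (S10) proves (ii). ∎
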